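# A short proof of Fischer's refinement of the Bender–Knuth conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer determined the generating function of column-strict plane partitions with parts at most $n$, at most $c$ columns, $p$ odd rows and $k$ parts equal to $n$. We give a short, self-contained proof. A reflection symmetry turns the multivariate generating function into a determinant. Fischer's formula then follows from a partial fraction expansion, and her two constants are two residues.

## 1. Introduction

A *strict plane partition* is a filling of a Young diagram with positive integers that decrease weakly along rows and strictly down columns. Its *norm* is the sum of its parts. Let $A_{n,c}(p,k)$ be the sum of $q^{\rm norm}$ over strict plane partitions with parts in $\{1,\dots,n\}$, at most $c$ columns, $p$ rows of odd length and $k$ parts equal to $n$.

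Throughout, $q$ and $t$ are indeterminates and $m=n-1$. Put $[a]=(1-q^a)/(1-q)$, $[a]_r=[a][a+1]\cdots[a+r-1]$, and

$$B_r(d)=\prod_{i=1}^r\frac{[d+2i]_{r+1-i}}{[2i]_{r+1-i}}=\prod_{1\le i\le j\le r}\frac{[d+i+j]}{[i+j]}.$$

Let $e_{r,p}=q^{\binom{p+1}2}[r-p+1]_p/[1]_p$ for $0\le p\le r$, and $e_{r,p}=0$ otherwise. The $q$-binomial theorem says that $\sum_p e_{r,p}t^p=\prod_{i=1}^r(1+tq^i)$. We abbreviate

$$e_p=e_{m,p},\qquad \eta=\frac{[1]_m}{2\prod_{i=1}^m[2i]}=\frac1{2\prod_{i=1}^m(1+q^i)},\qquad \kappa=\frac{(-1)^mq^{m(2c+n)/2}}{[1]_{m-1}}.$$

Let $Z=\{-m,\dots,-1\}\cup\{c+1,\dots,c+m\}$, and put

$$W(k)=\prod_{a\in Z}[k-a]=[k+1]_m[k-c-m]_m .$$

For $a\in Z$, let $W_a(k)$ be this product with the factor $[k-a]$ omitted. Explicitly, for $1\le i\le m$,

$$\begin{aligned}W_{c+i}(k)&=[k+1]_m\,[k-c-i+1]_{i-1}\,[k-c-m]_{m-i},\\ W_{-i}(k)&=[k+1]_{i-1}\,[k+i+1]_{m-i}\,[k-c-m]_m .\end{aligned}$$

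Finally, let

$$U(k)=(-1)^kq^{mk}+(-1)^nq^{m(2c+n)/2}\sum_{i=1}^m q^{\binom i2}\,\frac{(-1)^cW_{c+i}(k)-W_{-i}(k)}{[1]_{i-1}[1]_{m-i}[c+i+1]_m}.$$

**Theorem 1** (Fischer [F2, Theorem 1]). *For $n\ge2$, $0\le p\le n$ and $0\le k\le c$,*

$$A_{n,c}(p,k)=q^k\bigl(M_{n,c,p}\,W(k)+L_{n,c,p}\,U(k)\bigr).$$

*For odd $c$ the constants are*

$$L_{n,c,p}=\eta B_m(c)\,(e_p-e_{p-1}),\qquad M_{n,c,p}=\kappa\,\frac{q^me_p+e_{p-1}}{[2m]}\prod_{i=1}^m\frac{[c+2i+1]_{m-i}}{[2i]_{n-i}}.$$

*For even $c$ they are*

$$L_{n,c,p}=\eta B_m(c+1)\,[c+1]_m\,(u-v),\qquad M_{n,c,p}=\kappa B_m(c)\left(\frac u{[m]}-\frac{[c+2n-1]\,(u-v)}{[c+n][2m]}\right),$$

*where $u=e_p[c]/[c+p]_n$ and $v=e_{p-1}[c+2n]/[c+p+1]_n$.*

Both fractions in Fischer's displayed theorem belong under her summation sign, as in the definition of $U_{n,c}$ in [F2, §6]. If $c=p=0$, one cancels the factor $[c]$ in $u$. For $n=1$ the formula is immediate, with $W=1$, $U=(-1)^k$ and her values $M_{1,c,p}=1/2$, $L_{1,c,p}=(-1)^p/2$.

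### Previous work

Bender and Knuth [BK] conjectured a product formula for $\sum_{p,k}A_{n,c}(p,k)$. It was proved by Andrews, Gordon, Macdonald and Proctor; see [F2] for the history. Krattenthaler [K1] refined it by $p$, and Fischer [F1] refined it by $k$.

The only proof of the joint refinement that I know is Fischer's [F2]. It extends Gelfand–Tsetlin patterns to signed patterns defined for all $k\in\mathbb Z$. It then bounds the degree of the resulting $q$-quasi-polynomial by an operator calculus and analyses its alternating part. The constants are found by an induction that needs six basic hypergeometric evaluations. These were handled with computer algebra, and one passes through ${}_8\phi_7$ transformations.

Proposition 3 below is a known bounded Littlewood identity. For even $c$ it is Krattenthaler's formula [K2, (3.6)] for nearly rectangular symplectic characters, which is implicit in Goulden [G]. The odd case follows from the even case by Pieri's rule. The proof in [K2] uses symplectic tableaux. Bressoud [B] gives elementary inductive proofs of special cases, and [HKKO] is a recent account of such identities. None of these results is assumed here.

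### What is new

The contribution is the proof, which yields Theorem 1 in the following compact form. For $r\ge0$ and $d\ge1$ define

$$G_{r,d}(t)=\begin{cases}\displaystyle B_r(d)\sum_{p=0}^r e_{r,p}\,\frac{[d]_{r+1}}{[d+p]_{r+1}}\,t^p,& c\text{ even},\\[3mm] \displaystyle B_r(d-1)\prod_{i=1}^r(1+tq^i),& c\text{ odd}.\end{cases}$$

The case is determined by the parity of $c$, whatever the value of $d$.

**Theorem 2.** *For $n\ge2$ and $0\le k\le c$,*

$$\sum_p A_{n,c}(p,k)\,t^p=q^k\bigl(\mathcal M\,W(k)+\mathcal L\,U(k)\bigr),$$

*where*

$$\mathcal L=\eta\,(1-t)\,G_{m,c+1}(t),\qquad \mathcal M=\kappa\,\frac{(1+tq^m)(q^m+t)}{[2m]\,[m+1]_m}\,G_{m-1,c+2}(t).\tag{1}$$

Section 2 derives the bounded Littlewood identity from a single reflection, by an argument I have not seen elsewhere. Section 3 proves Theorem 2. The extension to all integers $k$, the degree bound, the alternating part and the zeros all come from one rational function, and each constant comes from a column reduction. Section 4 matches the coefficients of (1) with Fischer's expressions.

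We use only the bialternant formula for Schur polynomials, the Vandermonde determinant, the $q$-binomial theorem, partial fractions and Lagrange interpolation.

## 2. A determinant from a reflection

For $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, the Schur polynomial $s_\lambda(x_1,\dots,x_n)$ counts strict plane partitions of shape $\lambda$ with parts at most $n$, each part $i$ having weight $x_i$. It is symmetric and satisfies the bialternant formula [S, Theorem 7.15.1]

$$\Delta_n\,s_\lambda=\det_{1\le i,j\le n}\bigl(x_i^{\lambda_{n+1-j}+j-1}\bigr),\qquad \Delta_n=\prod_{1\le i<j\le n}(x_j-x_i).\tag{2}$$

Let $o(\lambda)$ be the number of odd parts of $\lambda$. Define

$$S_{n,c}=\sum_{\lambda_1\le c}t^{o(\lambda)}s_\lambda(x_1,\dots,x_n),\qquad \beta(z)=\begin{cases}t+z,&c\text{ even},\\1+tz,&c\text{ odd},\end{cases}$$

$$\Pi_r=\Delta_r\prod_{1\le i\le j\le r}(1-x_ix_j),\qquad D_{r,d}=\det_{1\le i,j\le r}\Bigl(x_i^{j-1}(1+tx_i)-x_i^{d+2r-j}\beta(x_i)\Bigr).$$

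In zero variables, $S$, $\Pi$ and $D$ equal $1$.

**Proposition 3.** *For $n\ge1$ and $c\ge0$ we have $\Pi_nS_{n,c}=D_{n,c}$.*

*Proof.* Write $x=(x_1,\dots,x_{n-1})$ and $z=x_n$. Let $\bar a\in\{0,1\}$ be the residue of $a$ modulo $2$.

**Step 1: the reflection.** Removing the parts equal to $1$ and using symmetry gives $s_\lambda(x,z)=\sum_\mu s_\mu(x)z^{|\lambda|-|\mu|}$, summed over $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n$. Put $\mu_0=c$ and $\mu_n=0$. For fixed $\mu$, the $\lambda_i$ range independently over $\mu_i\le\lambda_i\le\mu_{i-1}$. Hence

$$S_{n,c}(x,z)=\sum_{\mu_1\le c}s_\mu(x)\prod_{i=1}^nh_{\mu_i,\mu_{i-1}}(z),\qquad h_{a,b}(z)=\sum_{l=a}^bt^{\bar l}z^{l-a}.$$

If $\bar a=\bar b$, then $h_{a,b}$ is palindromic. Otherwise it equals $1+z^2+\dots+z^{b-a-1}$ times $1+tz$ (for even $a$) or $t+z$ (for odd $a$). In all cases

$$z^{b-a}h_{a,b}(1/z)=\Bigl(\frac{t+z}{1+tz}\Bigr)^{\bar b-\bar a}h_{a,b}(z).$$

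The exponents telescope in the product over $i$, so

$$\beta(z)\,z^c\,S_{n,c}(x,1/z)=(t+z)\,S_{n,c}(x,z).\tag{3}$$

**Step 2: the unbounded sum.** For even $c$, (2) and (3) give

$$\Delta_{n-1}\prod_{i<n}(1-x_iz)\cdot S_{n,c}(x,z)=z^{c+n-1}\sum_{\lambda_1\le c}t^{o(\lambda)}\det\bigl(x_i^{\lambda_{n+1-j}+j-1}\bigr)\Big|_{x_n=1/z}.$$

Expand each determinant along its last row. A term in which $1/z$ does not carry the largest exponent $\lambda_1+n-1$ contributes monomials of total degree greater than $c$ in $x,z$. Writing $\nu=(\lambda_2,\dots,\lambda_n)$, the remaining terms sum to

$$\Delta_{n-1}\sum_{\nu_1\le c}t^{o(\nu)}s_\nu(x)\sum_{l=\nu_1}^ct^{\bar l}z^{c-l}.$$

Let $c\to\infty$ through even values, coefficient by coefficient. The inner sum tends to $(1+tz)/(1-z^2)$, so

$$\prod_{i<n}(1-x_iz)\cdot S_{n,\infty}(x,z)=\frac{1+tz}{1-z^2}\,S_{n-1,\infty}(x).$$

By induction we obtain Littlewood's identity

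$$\Pi_nS_{n,\infty}=\Delta_n\prod_{i=1}^n(1+tx_i)=\det\bigl(x_i^{j-1}(1+tx_i)\bigr).\tag{4}$$

**Step 3: the bounded sum.** Now let $c$ be arbitrary, and put $E=\Pi_nS_{n,c}-D_{n,c}$. Call a monomial in $x_1,\dots,x_n$ *small* if all its exponents are less than $c+n$.

By (2), $\Pi_ns_\lambda$ has no small monomials when $\lambda_1>c$. Thus $\Pi_nS_{n,c}$ agrees with (4) in all small monomials. So does $D_{n,c}$, because $c+2n-j\ge c+n$. Hence $E$ has no small monomials.

Next, replacing $x_i$ by $1/x_i$ multiplies $\Pi_n$ by $-x_i^{-2n}$. By (3) and the symmetry of $S_{n,c}$, the polynomial $F=\Pi_nS_{n,c}$ satisfies

$$\beta(x_i)\,x_i^{c+2n}\,F\big|_{x_i\to1/x_i}=-(t+x_i)\,F\tag{5}$$

for each $i$. Every entry in row $i$ of $D_{n,c}$ satisfies the same equation, since $z\beta(z)\beta(1/z)=(1+tz)(t+z)$. Therefore $E$ satisfies (5).

Suppose $E\ne0$, and let $a\le b$ be the lowest and highest exponents of $x_1$ in $E$. Comparing lowest exponents in (5) gives $a+b=c+2n$. Equality $a=b$ would force $\beta(x_1)=-(t+x_1)$, which is false. So $a<c/2+n\le c+n$. The coefficient of $x_1^a$ in $E$ is nonzero and satisfies (5) for $i\ge2$. Repeating the argument for $x_2,\dots,x_n$ produces a small monomial of $E$, a contradiction. ∎

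The reflection $\lambda_i\mapsto\mu_{i-1}+\mu_i-\lambda_i$ behind Step 1 is the Bender–Knuth involution, in the form of Kirillov and Berenstein [KB], applied to the longest row of a Gelfand–Tsetlin pattern. Step 3 is an anti-invariance argument of the kind used for Weyl's character formula.

The next lemma is the classical principal specialization (compare [M, I.5, Example 19] and [K2, §7]).

**Lemma 4.** *For $r\ge0$, $d\ge1$ and $x_i=q^i$, we have $D_{r,d}/\Pi_r=G_{r,d}(t)$.*

*Proof.* For an integer $N$, consider the column vectors $w_j=(q^{ij}-q^{i(N-j)})_{1\le i\le r}$. The quotient $(a^i-b^i)/(a-b)$ is a monic polynomial of degree $i-1$ in $a+b$, with coefficients depending only on $ab$. Take $a=q^j$ and $b=q^{N-j}$. For any $r$-element set $J$, Vandermonde's formula gives

$$\begin{aligned}\det(w_j)_{j\in J}&=\prod_{j}(q^j-q^{N-j})\prod_{j<l}(q^l+q^{N-l}-q^j-q^{N-j})\\&=V_J\prod_{j\le l}(1-q^{N-j-l}),\end{aligned}\tag{6}$$

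where $j,l$ run over $J$ and $V_J=\det(q^{ij})_{1\le i\le r,\,j\in J}$.

Let $J_p=\{0,\dots,r\}\setminus\{r-p\}$. By multilinearity,

$$\det(w_0+tw_1,\dots,w_{r-1}+tw_r)=\sum_{p=0}^rt^p\det(w_j)_{j\in J_p}.\tag{7}$$

The same expansion for the columns $(q^{ij})_i$ reads $\Delta_r\prod_i(1+tq^i)=\sum_pt^pV_{J_p}$. Hence $V_{J_p}=e_{r,p}\Delta_r$.

If $c$ is even, $D_{r,d}$ is (7) with $N=d+2r$. By (6), the coefficient of $t^p$ in $D_{r,d}/\Pi_r$ is

$$e_{r,p}\,\frac{\prod_{0\le i\le j\le r;\ i,j\ne p}[d+i+j]}{\prod_{1\le i\le j\le r}[i+j]}=e_{r,p}\,\frac{[d]_{r+1}}{[d+p]_{r+1}}\,B_r(d).$$

If $c$ is odd, then $D_{r,d}=\prod_i(1+tq^i)\cdot\det(w_j)_{j\in J_0}$ with $N=d+2r-1$. By (6), the last determinant equals $\Pi_rB_r(d-1)$. ∎

## 3. Proof of Theorem 2

From now on $x_i=q^i$ for $i\le m$, and $x_n=z$. Write $S_{n,c}=\sum_{k=0}^cf_kz^k$, so that

$$\sum_pA_{n,c}(p,k)\,t^p=q^{nk}f_k.$$

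### The shape of the formula

Let $P(z)$ be the determinant $D_{n,c}$ with its last row replaced by $(1,z,\dots,z^m)$. Put

$$g(z)=\frac{(1+tz)P(z)}{\Pi_n},\qquad\text{where}\quad \Pi_n=\Pi_m\,(1-z^2)\prod_{i=1}^m(z-q^i)(1-q^iz).$$

The numerator is congruent to $D_{n,c}$ modulo $z^{c+n}$. It has degree at most $n$, and the denominator has degree $2n$. Thus, by Proposition 3,

$$g(z)=\sum_{k=0}^cf_kz^k+O(z^{c+n})\ \text{ at }0,\qquad g(z)=O(z^{-n})\ \text{ at }\infty.\tag{8}$$

The zeros of the denominator are simple, so there are $\ell,\gamma_j\in\mathbb Q(q,t)$ with

$$g(z)=\frac{\ell}{1+z}+\sum_{j=-m}^m\frac{\gamma_j}{1-q^jz}.$$

For $k\in\mathbb Z$ let $\varphi(k)=(-1)^k\ell+\sum_j\gamma_jq^{jk}$. Then $g$ expands as $\sum_{k\ge0}\varphi(k)z^k$ at $0$, and as $-\sum_{k<0}\varphi(k)z^k$ at $\infty$. So (8) says that

$$\varphi(k)=f_k\quad(0\le k\le c),\qquad \varphi(a)=0\quad(a\in Z).$$

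We now interpolate at $Z$, as Fischer does. As a polynomial in $q^k$, $W(k)$ has degree $2m$ and leading coefficient $q^{-cm}(1-q)^{-2m}$. Put $\gamma=q^{cm}(1-q)^{2m}\gamma_m$. Then

$$q^{mk}\varphi(k)-(-1)^kq^{mk}\ell-\gamma W(k)$$

is a polynomial in $q^k$ of degree less than $2m$. Its value at each of the $2m$ points $k=a\in Z$ is $-(-1)^aq^{ma}\ell$. Lagrange's formula gives

$$q^{mk}\varphi(k)=\gamma\,W(k)+\ell\left((-1)^kq^{mk}-\sum_{a\in Z}(-1)^aq^{ma}\frac{W_a(k)}{W_a(a)}\right).\tag{9}$$

Put $N_i=[1]_{i-1}[1]_{m-i}[c+i+1]_m$. From $[-a]=-q^{-a}[a]$ we get

$$W_{c+i}(c+i)=(-1)^{m-i}q^{-\binom{n-i}2}N_i,\qquad W_{-i}(-i)=(-1)^{m+i-1}q^{-\binom i2-m(c+i)-\binom n2}N_i.$$

Since $\binom{n-i}2=\binom n2-mi+\binom i2$, the expression in large parentheses in (9) is exactly $U(k)$. It remains to show that $\ell=\mathcal L$ and $\gamma=\mathcal M$. Let $C_1,\dots,C_n$ denote the columns of $P$.

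### The pole at $z=-1$

In $P(-1)$, replace $C_j$ by $C_j+C_{j+1}$ for $j=1,\dots,m$ in turn. The last row becomes $(0,\dots,0,(-1)^m)$. For $i,j\le m$, the $(i,j)$ entry becomes $1+x_i$ times the $(i,j)$ entry of $D_{m,c+1}$. Hence

$$P(-1)=(-1)^mD_{m,c+1}\prod_{i=1}^m(1+q^i),\qquad \frac{\Pi_n}{1+z}\bigg|_{z=-1}=2(-1)^m\,\Pi_m\prod_{i=1}^m(1+q^i)^2.$$

By Lemma 4, $\ell=\eta(1-t)G_{m,c+1}=\mathcal L$.

### The pole at $z=q^{-m}$

Put $y=x_m=q^m$ and $T=\prod_{i<m}(1-x_iy)(1-x_i/y)$. The last row of $P(1/y)$ is $(y^{1-j})_j$. Adding a multiple of it to row $m$ turns that row into $(1+ty)(y^{j-1})_j$.

Now replace $C_j$ by $C_j-(y+y^{-1})C_{j+1}+C_{j+2}$ for $j=1,\dots,m-1$ in turn. The last two rows vanish in these columns. For $i,j<m$, the $(i,j)$ entry becomes $(1-x_iy)(1-x_i/y)$ times the $(i,j)$ entry of $D_{m-1,c+2}$. The lower right $2\times2$ block has determinant $(1+ty)(y^{-1}-y)$. Hence

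$$P(1/y)=(1+ty)(y^{-1}-y)\,T\,D_{m-1,c+2}.$$

Also,

$$\frac{\Pi_n}{1-yz}\bigg|_{z=1/y}=(1-y^2)(1-y^{-2})(y^{-1}-y)\,T^2\,\Pi_{m-1}.$$

By Lemma 4,

$$\gamma_m=\frac{(1+ty)(1+t/y)}{(1-y^2)(1-y^{-2})\,T}\,G_{m-1,c+2}.$$

The denominator equals $(-1)^mq^{-2m-\binom m2}(1-q)^{2m}[2m]\,[m+1]_m\,[1]_{m-1}$. Multiplying by $q^{cm}(1-q)^{2m}$ therefore gives $\gamma=\mathcal M$. Theorem 2 is now (9) multiplied by $q^k$. ∎

## 4. Proof of Theorem 1

We check that the coefficients of $t^p$ in (1) are $L_{n,c,p}$ and $M_{n,c,p}$.

**Odd $c$.** Here (1) reads

$$\mathcal L=\eta B_m(c)\,(1-t)\sum_pe_pt^p,\qquad \mathcal M=\frac{\kappa\,B_{m-1}(c+1)}{[2m]\,[m+1]_m}\,(q^m+t)\sum_pe_pt^p.$$

This gives the stated values, since $B_{m-1}(c+1)/[m+1]_m=\prod_{i=1}^m[c+2i+1]_{m-i}/[2i]_{n-i}$.

**Even $c$.** All the expressions are rational in $q^c$, which we treat as an indeterminate. This also covers the cancellation at $c=0$. Put

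$$e'_p=e_{m-1,p},\qquad a_p=\frac{e_p}{[c+p+1]_n},\qquad b_p=\frac{e'_p}{[c+p+2]_m}.$$

Since $B_{m-1}(c+2)[c+2]_m=B_m(c)[m+1]_m$, the coefficients of $t^p$ in $\mathcal L$ and $\mathcal M$ are

$$\eta B_m(c+1)\,[c+1]_n\,(a_p-a_{p-1})\qquad\text{and}\qquad \frac{\kappa B_m(c)}{[2m]}\bigl(q^mb_p+(1+q^{2m})b_{p-1}+q^mb_{p-2}\bigr).$$

So it suffices to prove

$$u-v=[c+n](a_p-a_{p-1}),$$

$$q^mb_p+(1+q^{2m})b_{p-1}+q^mb_{p-2}=(1+q^m)u-[c+2n-1](a_p-a_{p-1}).$$

Put $\sigma=c+p$ and multiply by $[\sigma]_{n+1}$. The two identities become

$$e_p[c][\sigma+n]-e_{p-1}[c+2n][\sigma]=[c+n]\bigl(e_p[\sigma]-e_{p-1}[\sigma+n]\bigr),\tag{10}$$

$$\begin{aligned}&q^me'_p[\sigma][\sigma+1]+(1+q^{2m})e'_{p-1}[\sigma][\sigma+n]+q^me'_{p-2}[\sigma+m][\sigma+n]\\&\qquad=(1+q^m)e_p[c][\sigma+n]-[c+2n-1]\bigl(e_p[\sigma]-e_{p-1}[\sigma+n]\bigr).\end{aligned}\tag{11}$$

Each side has degree at most $2$ in $q^c$, so three values suffice. The definition of $e_{r,p}$ gives, for all integers $p$,

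$$[-p]e_p=-[n-p]e_{p-1},\qquad [m]e'_p=[m-p]e_p,\qquad q^p[m]e'_{p-1}=[p]e_p.$$

* **At $q^c=q^{-p}$**, both sides of (10) equal $-[n][n-p]e_{p-1}$. Both sides of (11) equal $q^{n-p}[p-1][n]e_{p-1}$. On the right this uses $[2n-1-p]-(1+q^m)[n-p]=q^{n-p}[p-1]$.
* **At $q^c=q^{-p-n}$**, both sides of (10) equal $-[-n][n-p]e_{p-1}$. Both sides of (11) equal $-[-n][m-p]e_p$.
* **At $q^c=0$**, every bracket in (10) and (11) equals $1/(1-q)$. Then (10) is trivial, and (11) reads $q^me'_p+(1+q^{2m})e'_{p-1}+q^me'_{p-2}=q^me_p+e_{p-1}$. This follows from $e_p=e'_p+q^me'_{p-1}$.

This proves Theorem 1. ∎

**Remark.** Both earlier refinements are visible in the proof. Proposition 3 and Lemma 4 give $\sum_{p,k}A_{n,c}(p,k)t^p=G_{n,c}(t)$ for $c\ge1$, which is Krattenthaler's formula. The factor $1-t$ in $\mathcal L$ gives $\sum_pA_{n,c}(p,k)=q^kW(k)\,\mathcal M|_{t=1}$. This is a single product, as in [F1], because the two choices of $\beta$ coincide at $t=1$.
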